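# Binary Hypothesis Testing Game with Training Data and Unlimited Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A defender must decide whether a test sequence and a training sequence come from the same unknown source. An attacker alters the output of another source, within a distortion budget, in order to have it accepted. Barni and Tondi solved this game for a finite alphabet, a defender confined to first-order statistics, and an attacker who holds the defender's training sequence. We remove all three assumptions. For memoryless sources on any Polish alphabet, arbitrary tests, and arbitrary side information at the attacker, we construct an asymptotic equilibrium and compute its false negative exponent. The test does not depend on the sources. The attack depends on them only through a dominating measure, and this dependence cannot be removed. We then solve the finite-alphabet game with deterministic attacks, where an additional entropy term decides whether a pure equilibrium exists. This also gives the exact exponent of the first-order game with independent training sequences. Finally, we solve the game for positive Markov sources, where Ornstein's distance replaces the optimal transport cost.

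**Index Terms.** Hypothesis testing, adversarial signal processing, game theory, training data, error exponents, optimal transport, Markov sources.

## I. Introduction

Many detectors operate against an opponent. A forged image is retouched before an analyst sees it, and malicious traffic is shaped to resemble normal traffic. Moreover, the designer of the detector seldom knows the law of legitimate data and has to learn it from examples.

Barni and Tondi [1] modelled this situation as a zero-sum game. The Defender (D) sees a training sequence from an unknown source $P_X$ and tests whether a second sequence has the same origin. His false positive probability must be at most $e^{-\lambda n}$ for every possible source. The Attacker (A) modifies a sequence from a source $P_Y$, under a distortion constraint, so as to maximize the false negative probability.

The solution in [1] rests on the *limited resources* assumption: D sees only the empirical distributions of the two sequences. These are not sufficient statistics, since an attack can create arbitrary dependence among the samples. The unrestricted game was left open, as were continuous alphabets and the exact payoff when the players have independent training sequences. This paper addresses these three questions.

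### A. Prior art

The game with known sources was introduced in [2], with the limited resources assumption taken from Merhav and Sabbag [3]. Later work expressed the payoff through optimal transport and defined the security margin [4], allowed corrupted training data [5], and allowed attacks under both hypotheses [6]. The monograph [7] surveys the theory. The games solved in [2], [4]–[6] have finite alphabets and first-order defenders. Nonzero-sum and sequential variants are studied in [8], [9].

The closest precedent for our attack is due to Tondi, Merhav and Barni [6]. They show that choosing a conditional type class at random is asymptotically dominant against permutation-invariant tests. Managoli, Sahasranand and Prabhakaran [10] use a symmetrized attack in a converse for known distributions on a finite alphabet. Combined with [1], these ideas would give the finite-alphabet case of our Theorem 1. They rely on types and on randomization, so they do not cover general alphabets or deterministic attacks. For two known distributions on Polish spaces, Yu [11] obtains the large deviations of the related Strassen transport problem, under a uniform continuity assumption on the transport cost.

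Without an attacker, the problem is that of Ziv [12] and Gutman [13]. Our test for Markov sources follows Ziv's idea of comparing a universal code with the maximum likelihood. On general alphabets, Zeitouni and Gutman [14] treat the one-sample problem, and Zhu et al. [15] treat the two-sample problem at a fixed level. Ramdas [16] connects two-sample betting tests with the Jensen–Shannon divergence and obtains Hoeffding exponents for finite alphabets. Our test for general alphabets is also of betting type. It uses the variational formula for that divergence familiar from [17].

### B. Contribution

Our results are as follows.

1. For memoryless sources on a Polish alphabet, with no restriction on the tests, we give an asymptotic equilibrium and its exponent. The exponent does not depend on what A knows about the training sequence (Theorem 1, Section V). The theorem excludes at most one value of $\lambda$, and only for mutually singular sources, and its attack uses a dominating measure. Neither qualification can be dropped (Proposition 1).
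2. We determine the indistinguishability region and the security margin in the same generality (Corollary 1, Section VI).
3. For finite alphabets and deterministic attacks, as in the original definition of the game, we find the exponent that A can guarantee against an unrestricted defender (Theorem 2, Section VII). We deduce a criterion for the existence of a pure equilibrium, and the exact payoff of all three limited-resources games of [1] (Corollaries 2 and 3).
4. We solve the unrestricted game for positive Markov sources on a finite alphabet (Theorem 3, Section VIII). Here D can gain by looking beyond the statistics that are sufficient for the null class.

Section II fixes the notation, Section III recalls the known results, and Section IV defines the game. Two technical proofs are deferred to the Appendix.

## II. Notation and definitions

Logarithms are natural. The alphabet $\mathcal X$ is a Polish space, and a *law* is a Borel probability measure. We write $P(\phi)=\int\phi\,dP$ and $\|P-Q\|=\sup_B|P(B)-Q(B)|$. The Kullback–Leibler divergence is $\mathcal D$, and $P_{x^n}$ is the empirical law of $x^n$. The law of $n$ samples from a source $U$ is $U^n$. A law $\pi$ on pairs has marginals $\pi_1$ and $\pi_2$.

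The distortion $d:\mathcal X^2\to[0,\infty]$ is lower semicontinuous, with $d(x,x)=0$. We put $d(y^n,z^n)=\sum_i d(y_i,z_i)$. The budget per letter is $\Delta\in[0,\infty)$. Since $d$ may be infinite, constraints on the maximum distance are included. The transport cost $W(P,Z)$ is the minimum of $\pi(d)$ over $\pi_1=P$, $\pi_2=Z$. This minimum is attained [18, Theorem 4.1].

### A. Hypothesis testing framework

The test sequence has length $n$. The training sequence $t^N$ has length $N=N(n)$, with $N/n\to c\in(0,\infty)$. Under $H_0$, the two sequences are independent outputs of one source $U$ in a class $\mathcal C$. Until Section VIII, all sources are memoryless and $\mathcal C$ contains all of them.

A *test* is a measurable function $\varphi:\mathcal X^n\times\mathcal X^N\to[0,1]$, giving the probability of accepting $H_0$. For a fixed $\lambda>0$, it is *admissible* if

$$\sup_{U\in\mathcal C}\ (U^n\times U^N)(1-\varphi)\le e^{-n\lambda}.\tag{1}$$

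The generalized log-likelihood ratio is

$$h_c(Z,Q)=\mathcal D(Z\|M)+c\,\mathcal D(Q\|M),\qquad M=\frac{Z+cQ}{1+c}.$$

It equals $\min_U[\mathcal D(Z\|U)+c\mathcal D(Q\|U)]$, and it vanishes only when $Z=Q$.

### B. Game theory

Let $P_{fn}(\varphi,A)$ be the false negative probability of a test $\varphi$ against an attack $A$. A sequence of profiles $(\varphi_n,A_n)$ is an *asymptotic equilibrium with exponent* $\varepsilon\in[0,\infty]$ if

$$\liminf_n-\frac1n\log\sup_A P_{fn}(\varphi_n,A)\ \ge\ \varepsilon\ \ge\ \limsup_n-\frac1n\log\inf_\varphi P_{fn}(\varphi,A_n).\tag{2}$$

Throughout, $\inf_\varphi$ runs over admissible tests. A deviating player may use full knowledge of $P_X$, $P_Y$ and the opponent's strategy. If (2) holds, the min-max payoff, the max-min payoff and $P_{fn}(\varphi_n,A_n)$ all have exponent $\varepsilon$.

## III. Binary hypothesis testing game with limited resources

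In [1], the alphabet is finite, attacks are deterministic, and tests depend only on the two empirical laws. There are three versions. The attacker's training sequence is independent of $t^N$ in version $a$, part of $t^N$ in version $b$, and equal to $t^N$ in version $c$.

For version $c$, Theorems 3 and 4 of [1] show that comparing $h_c$ with a threshold $\lambda-o(1)$ is asymptotically dominant, and they give the resulting exponent. Written with couplings, as in [4], that exponent is

$$\varepsilon(\lambda)=\inf\{I(\pi_1,Q):\ \pi(d)\le\Delta,\ h_c(\pi_2,Q)\le\lambda\},\tag{3}$$

where

$$I(P,Q)=\mathcal D(P\|P_Y)+c\,\mathcal D(Q\|P_X).$$

For version $a$, Theorem 6 of [1] gives upper and lower bounds for one particular attack. The bounds identify the sources with zero exponent, but they do not determine the exponent.

We take (3) as a definition for every Polish alphabet and every $\lambda\ge0$, with $\inf\emptyset=\infty$. We write $\varepsilon(\lambda^-)$ for the infimum under the strict constraint $h_c<\lambda$, which is the left limit of $\varepsilon$. We also put

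$$\lambda_0=\inf\{\lambda\ge0:\varepsilon(\lambda)<\infty\}.$$

## IV. Binary hypothesis testing game with unlimited resources

Under $H_1$, let $t^N\sim P_X^N$ and $y^n\sim P_Y^n$. The attacker sees $y^n$ and some side information $s$. The joint law of $(s,t^N)$ is arbitrary, and this pair is independent of $y^n$.

**Definition 1.** The $HT_{tr}$ game is the following zero-sum game.

- The strategies of D are all admissible tests.
- The strategies of A are all Markov kernels $A(dz^n\mid y^n,s)$ concentrated on $\{z^n:d(y^n,z^n)\le n\Delta\}$.
- D minimizes, and A maximizes, $P_{fn}(\varphi,A)=\mathbb E\,\varphi(z^n,t^N)$.

Versions $a$, $b$ and $c$ are particular choices of $s$. Definition 1 allows A to randomize, and Section VII determines what happens when he may not.

## V. Asymptotic equilibrium of the $HT_{tr}$ game

We need two preliminary lemmas for the defender. Let $\kappa=(1+c)\log(1+c)-c\log c$. For a Borel function $g$ with values in a compact subset of $(0,1)$, put

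$$J_g(Z,Q)=\kappa+Z(\log g)+c\,Q(\log(1-g)).$$

**Lemma 1.**

1. We have $h_c=\sup_gJ_g$, so $h_c$ is jointly convex. On a compact metric space, continuous functions $g$ suffice.
2. $h_c(Z,Q)$ is continuous in $Z$ with respect to total variation.
3. Let $Q(B)=0$ and $(y,z)\sim\pi$. Put $z'=y$ if $z\in B$, and $z'=z$ otherwise. The law $\pi'$ of $(y,z')$ satisfies $\pi'(d)\le\pi(d)$ and $h_c(\pi'_2,Q)\le h_c(\pi_2,Q)$.

The proof is in Appendix A. Part 3 says that A gains nothing by moving samples to a set that the training law does not charge. The next lemma is the standard compactness argument for large deviation upper bounds [19].

**Lemma 2.** Let $\xi_n$ be random elements of a compact metric space. Let $I=\sup_\alpha I_\alpha$, where each $I_\alpha$ is continuous and satisfies $\mathbb E\,e^{nI_\alpha(\xi_n)}\le e^{o(n)}$. Let $F_1\supseteq F_2\supseteq\cdots$ be closed sets with intersection $F$. Suppose that, for each $m$, the events $B_n$ imply $\xi_n\in F_m$ for all large $n$. Then

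$$\liminf_n-\frac1n\log\Pr(B_n)\ge\inf_F I.$$

*Proof.* Fix $a<\inf_FI$. The open sets $\{I_\alpha>a\}$ and the complements of the $F_m$ cover the space. Hence some $F_m$ is covered by finitely many sets $\{I_\alpha>a\}$. By Markov's inequality, each of these contains $\xi_n$ with probability at most $e^{-na+o(n)}$. ∎

We now define the test. Embed $\mathcal X$ homeomorphically as a dense Borel subset of a compact metric space $\hat{\mathcal X}$, for instance through the Hilbert cube. Let $g_1,g_2,\dots$ be uniformly dense among the continuous functions $\hat{\mathcal X}\to(0,1)$. Put

$$S_n(z^n,t^N)=\binom{n+N}{n}\sum_{j\ge1}2^{-j}\prod_{i=1}^ng_j(z_i)\prod_{i=1}^N\bigl(1-g_j(t_i)\bigr).\tag{4}$$

The test $\varphi_n^*$ accepts $H_0$ if and only if $S_n\le e^{n\lambda}$.

**Lemma 3.** The test $\varphi^*_n$ is admissible for every $n$, and

$$\liminf_n-\frac1n\log\sup_AP_{fn}(\varphi_n^*,A)\ge\varepsilon(\lambda).$$

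Moreover, $\varepsilon$ is right-continuous on $[0,\infty)$, and the infimum in (3) is attained whenever it is finite.

*Proof.* Under a null source $U$, put $a_j=U(g_j)$. Then

$$\mathbb E S_n=\sum_j2^{-j}\binom{n+N}{n}a_j^n(1-a_j)^N\le1,$$

and Markov's inequality gives (1).

For $p\in\hat{\mathcal X}^2$, let $\hat d(p)$ be the lower limit of $d(q)$ as $q\in\mathcal X^2$ tends to $p$. The function $\hat d$ is lower semicontinuous, equals $d$ on $\mathcal X^2$, and vanishes on the diagonal. Consider the weakly compact space of pairs $(\pi,Q)$ of laws on $\hat{\mathcal X}^2$ and $\hat{\mathcal X}$, and its closed subsets

$$F_m=\{(\pi,Q):\ \pi(\hat d)\le\Delta,\ \ J_{g_j}(\pi_2,Q)\le\lambda+1/m\text{ for }j\le m\}.$$

Take any sequence of attacks. Let $\xi_n$ consist of the joint empirical law of $(y^n,z^n)$ and the empirical law of $t^N$. Acceptance forces every term of (4) to be at most $e^{n\lambda}$. Since $\frac1n\log\binom{n+N}{n}\to\kappa$, acceptance implies $\xi_n\in F_m$ for all large $n$.

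By the Donsker–Varadhan formula [19, Lemma 6.2.13], $I(\pi_1,Q)$ is the supremum, over continuous $\phi$ and $\psi$ on $\hat{\mathcal X}$, of

$$\pi_1(\phi)-\log P_Y(e^\phi)+c\,[Q(\psi)-\log P_X(e^\psi)].$$

These functionals satisfy the moment condition of Lemma 2, because $y^n$ and $t^N$ are independent i.i.d. sequences and $N/n\to c$. Thus the exponent is at least $\inf_FI$. By Lemma 1,

$$F=\{(\pi,Q):\pi(\hat d)\le\Delta,\ h_c(\pi_2,Q)\le\lambda\}.$$

Every pair that is feasible in (3) lies in $F$. Conversely, if $(\pi,Q)\in F$ has finite $I$, then $\pi_1$ and $Q$ are carried by $\mathcal X$. Part 3 of Lemma 1, with $B=\hat{\mathcal X}\setminus\mathcal X$, turns this pair into a feasible pair for (3) with the same value of $I$. Hence $\inf_FI=\varepsilon(\lambda)$. Choosing for each $n$ an attack that achieves at least half of the supremum proves the stated bound.

The identity $\inf_FI=\varepsilon(\lambda)$ also holds for $\lambda=0$. Since $I$ is lower semicontinuous and $F$ is compact, it shows that the infimum is attained. For the same reasons,

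$$\varepsilon(\lambda+1/m)\ge\inf_{F_m}I\ \longrightarrow\ \inf_FI=\varepsilon(\lambda),$$

which gives right-continuity. ∎

We turn to the attacker. Given a kernel $V$ from $\mathcal X^n$ to itself, the *attack based on* $V$ draws $z^n$ from $V(\cdot\mid y^n)$. It outputs $z^n$ if $d(y^n,z^n)\le n\Delta$, and $y^n$ otherwise. The following change of measure does not require memoryless sources.

**Lemma 4.** Let $A_n$ be based on $V_n$. Let $\tilde P_n$ and $\tilde Q_n$ be laws on $\mathcal X^n$ and $\mathcal X^N$, and put $\tilde Z_n=\tilde P_nV_n$. Fix $U\in\mathcal C$, $\lambda'<\lambda$ and $a<\infty$. Draw $y^n\sim\tilde P_n$, then $z^n\sim V_n(\cdot\mid y^n)$, and independently $t^N\sim\tilde Q_n$. Suppose that the densities below exist and that, with probability tending to one,

$$d(y^n,z^n)\le n\Delta,\qquad
\frac{d(\tilde Z_n\times\tilde Q_n)}{d(U^n\times U^N)}(z^n,t^N)\le e^{n\lambda'},\qquad
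\frac{d(\tilde P_n\times\tilde Q_n)}{d(P_Y^n\times P_X^N)}(y^n,t^N)\le e^{na}.\tag{5}$$

Then $\inf_\varphi P_{fn}(\varphi,A_n)\ge(1-o(1))e^{-na}$.

*Proof.* Let $B$ be the event (5), and let $\tilde{\mathbb E}$ denote expectation under the law just described. The second inequality in (5), together with (1), gives

$$\tilde{\mathbb E}[(1-\varphi)1_B]\le e^{-n(\lambda-\lambda')}.$$

Hence $\tilde{\mathbb E}[\varphi1_B]\ge1-o(1)$, uniformly over admissible $\varphi$. On $B$ the attack outputs $z^n$. The third inequality in (5) therefore gives $P_{fn}\ge e^{-na}\tilde{\mathbb E}[\varphi1_B]$. ∎

Fix a nonzero $\sigma$-finite measure $\mu$ on $\mathcal X$. Consider the pairs of laws $P,Z\ll\mu$ with $W(P,Z)\le\Delta$. Since $L^1(\mu)$ is separable, this set contains a sequence $(P_j,Z_j)$ that is dense in total variation. Disintegrating an optimal coupling of $(P_j,Z_j)$ gives a kernel $V_j$ with $P_jV_j=Z_j$ and mean distortion at most $\Delta$ under $P_j$. For $l\ge3$, put

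$$V_{j,l}=(1-2/l)V_j+(2/l)\,\mathrm{Id}.$$

The attack $A^*_{\mu,n}$ selects $(j,l)$ with probability $2^{2-j-l}$. It then runs the attack based on the letter-by-letter application of $V_{j,l}$.

**Lemma 5.** If $P_X,P_Y\ll\mu$, then

$$\limsup_n-\frac1n\log\inf_\varphi P_{fn}(\varphi,A^*_{\mu,n})\le\varepsilon(\lambda^-).$$

*Proof.* Take $(\pi,Q)$ with $\pi(d)\le\Delta$, $h_c(\pi_2,Q)<\lambda$ and $I(\pi_1,Q)<\infty$. If there is no such pair, there is nothing to prove. Both $P=\pi_1$ and $Q$ are dominated by $\mu$. Apply part 3 of Lemma 1 to a $\mu$-null set that carries the singular part of $\pi_2$. We may then assume that $Z=\pi_2\ll\mu$ as well.

For each $l$, choose $j$ with $\|P-P_j\|\le1/l$ and $\|Z-Z_j\|\le1/l$. Let $P'$ be the measure $\min(P,P_j)$, normalized to have mass one. Then

$$P'\le\frac{l}{l-1}P,\qquad P'\le\frac{l}{l-1}P_j,\qquad \|P'-P\|\le\frac1l,\qquad\|P'-P_j\|\le\frac1l.$$

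Under input $P'$, the kernel $V_{j,l}$ has mean distortion at most $\frac{l-2}{l-1}\Delta$. Its output law $Z'$ satisfies $\|Z'-Z\|\le4/l$. By Lemma 1, $h_c(Z',Q)<\lambda$ for large $l$.

Let $p$ and $p'$ be the densities of $P$ and $P'$ with respect to $P_Y$. As $l\to\infty$, we have $p'\to p$ in $L^1(P_Y)$, and

$$|p'\log p'|\le1+2p\log^+(2p).$$

The right side is integrable, so $I(P',Q)\to I(P,Q)$ by dominated convergence.

Fix a large $l$. Apply Lemma 4 with $\tilde P_n=(P')^n$, $\tilde Q_n=Q^N$ and $U=(Z'+cQ)/(1+c)$. By the law of large numbers, (5) holds with probability tending to one whenever $h_c(Z',Q)<\lambda'<\lambda$ and $a>I(P',Q)$. (If $\Delta=0$, the distortion is zero almost surely.) The pair $(j,l)$ is selected with a probability that does not depend on $n$, so the upper limit in the statement is at most $I(P',Q)$. Let $l\to\infty$, and then take the infimum over $(\pi,Q)$. ∎

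**Theorem 1 (Asymptotic equilibrium of the $HT_{tr}$ game).** Let $P_X$ and $P_Y$ be any laws on a Polish space, and let $\mu$ be any $\sigma$-finite measure that dominates both. For any side information and every $\lambda>0$ with $\lambda\ne\lambda_0$, the profile $(\varphi_n^*,A^*_{\mu,n})$ is an asymptotic equilibrium with exponent $\varepsilon(\lambda)$. If $P_X$ and $P_Y$ are not mutually singular, then $\lambda_0=0$, so no $\lambda>0$ is excluded.

*Proof.* The objective and the constraints in (3) are jointly convex, so $\varepsilon$ is convex and nonincreasing. It is therefore continuous on $(\lambda_0,\infty)$, and it is infinite on $[0,\lambda_0)$. Thus $\varepsilon(\lambda^-)=\varepsilon(\lambda)$ for $\lambda\ne\lambda_0$, and Lemmas 3 and 5 give (2).

If the sources are not mutually singular, let $Q$ be the normalization of $\min(P_X,P_Y)$, and let $\pi$ be the diagonal coupling of $Q$. This pair shows that $\varepsilon(0)<\infty$. ∎

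### A. Discussion

The test does not depend on the sources, on $d$ or on $\Delta$. The attack ignores $s$, so even complete knowledge of $t^N$ does not change the exponent. With counting measure as $\mu$, one profile is an equilibrium for all sources on a countable alphabet. With Lebesgue measure, one profile serves for all densities on a Euclidean space.

It is natural to ask for one profile that serves for all Borel sources and all $\lambda$. Both extensions are false.

**Proposition 1.**

1. At $\lambda=\lambda_0>0$, the value of the game need not have an exponent.
2. Let $\mathcal X=[1,2]\times\mathbb R$, $d\equiv0$, $s=t^N$ and $\lambda<\log(1+c)$, and fix $P_Y$. Then $\varepsilon\equiv0$ for every $P_X$. Nevertheless, for every sequence of attacks there are a law $P_X$ and admissible tests with $P_{fn}=0$ for all large $n$.

The proof is in Appendix B.

## VI. Analysis of the payoff at the equilibrium

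We can now decide when D is able to make both error probabilities decay exponentially. The next result extends the indistinguishability region of [1] and the security margin of [4] to arbitrary tests and Polish alphabets.

**Corollary 1.** We have $\varepsilon(\lambda)=0$ if and only if some law $Z$ satisfies $W(P_Y,Z)\le\Delta$ and $h_c(Z,P_X)\le\lambda$. The equilibrium exponent is positive for some $\lambda>0$ if and only if $W(P_Y,P_X)>\Delta$.

*Proof.* The infimum in (3) is attained, and $I$ vanishes only at $(P_Y,P_X)$. This proves the first claim. In particular, $\varepsilon(0)>0$ if and only if $W(P_Y,P_X)>\Delta$. The second claim follows from Theorem 1, since $\varepsilon$ is nonincreasing and right-continuous at $0$. ∎

## VII. Deterministic attacks and independent training sequences

In this section $\mathcal X$ is finite and attacks are functions $f(y^n,s)$. The side information consists of a fixed subsequence of $t^N$ and a private sequence $u^K\sim P_X^K$, independent of everything else. Either part may be empty, and $K/n\to\beta\in[0,\infty)$. Version $a$ has only the private part. Versions $b$ and $c$ have $K=0$.

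The outputs of a deterministic attack may fill only a small part of a type class, and an unrestricted defender can reject that part. To measure this effect, let $H$ denote entropy and put

$$\Phi(P,Z,Q,R)=h_c(Z,Q)+\bigl[H(Z)-H(P)-\beta H(R)\bigr]^+.$$

Define

$$\varepsilon_\beta(\lambda)=\inf\bigl\{I(P,Q)+\beta\,\mathcal D(R\|P_X):\ W(P,Z)\le\Delta,\ \Phi(P,Z,Q,R)\le\lambda\bigr\},\tag{6}$$

where $R\ll P_X$. As before, $\varepsilon_\beta(\lambda^-)$ refers to the strict constraint $\Phi<\lambda$.

Let $h_n$, $\Phi_n$ and $I_n$ denote $h_c$, $\Phi$ and the objective of (6), with $N/n$ and $K/n$ in place of $c$ and $\beta$. Put $\gamma=(n+N+K+1)^{|\mathcal X|}$. We use the standard facts on types [20]. There are at most $\gamma$ types of each length involved. The class $T(P)$ of a type $P$ of length $n$ satisfies

$$\gamma^{-1}e^{nH(P)}\le|T(P)|\le e^{nH(P)},\qquad\gamma^{-1}e^{-n\mathcal D(P\|U)}\le U^n(T(P))\le e^{-n\mathcal D(P\|U)}.$$

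The same bounds hold for lengths $N$ and $K$. When $K=0$, the class $T(R)$ consists of the empty sequence.

**Lemma 6.** For every sequence of deterministic attacks $f_n$, there are admissible $\{0,1\}$-valued tests $\varphi_n$, not depending on the sources, such that

$$\liminf_n-\frac1n\log P_{fn}(\varphi_n,f_n)\ge\varepsilon_\beta(\lambda).$$

*Proof.* For types $P,R$ and a training sequence $t^N$, let $B(P,R,t^N)$ be the set of outputs of $f_n$ as $y^n$ ranges over $T(P)$ and $u^K$ over $T(R)$. This set has at most $e^{nH(P)+KH(R)}$ elements. Reject $(z^n,t^N)$ if, for some $P$ and $R$,

$$z^n\in B(P,R,t^N)\quad\text{and}\quad\Phi_n(P,P_{z^n},P_{t^N},R)>\lambda+\frac{5\log\gamma}{n}.$$

Fix four types $P,Z,Q,R$. The pairs with $z^n\in B(P,R,t^N)$ form a fraction at most

$$\gamma\exp\bigl(-[nH(Z)-nH(P)-KH(R)]^+\bigr)$$

of $T(Z)\times T(Q)$. Every null law is constant on this product and gives it mass at most $e^{-nh_n(Z,Q)}$. These pairs therefore have null probability at most $\gamma e^{-n\Phi_n}$. Summing over at most $\gamma^4$ quadruples proves (1).

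If the attacked sequence is accepted, the types $P,Z,Q,R$ of $y^n,z^n,t^N,u^K$ satisfy $W(P,Z)\le\Delta$ and $\Phi_n\le\lambda+o(1)$. Hence $P_{fn}\le\gamma^3\max e^{-nI_n}$, where the maximum is over such quadruples with $P\ll P_Y$ and $Q,R\ll P_X$. On this compact set of laws, $\Phi_n$ and $I_n$ converge uniformly to continuous limits, and $W$ is lower semicontinuous. Passing to limit points of the maximizers proves the bound. ∎

To match this bound, A must spread his outputs as evenly as possible over all the type classes he can reach. Call a type $Z$ *reachable* from $P$ if $d(y^n,z^n)\le n\Delta$ for some $y^n\in T(P)$ and $z^n\in T(Z)$.

**Lemma 7.** There is a deterministic attack $f_n^*(y^n,u^K)$, depending neither on the sources nor on $\lambda$, with the following property. Let $Z$ be reachable from $P$, let $|T(P)|\ge\gamma$, and let $Q,R$ be types. Then every admissible test satisfies

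$$P_{fn}(\varphi,f^*_n)\ge\frac{e^{-nI_n}}{2\gamma^4}\Bigl(1-4\gamma^5e^{n(\Phi_n-\lambda)}\Bigr).\tag{7}$$

If $\varphi$ depends only on the types of its arguments, then (7) holds with $h_n(Z,Q)$ in place of $\Phi_n$.

*Proof.* We define $f_n^*$ separately on each set $\Omega=T(P)\times T(R)$. Let $L$ be the number of types reachable from $P$, so that $1\le L\le\gamma$. For each reachable $Z$, join $y^n\in T(P)$ to $z^n\in T(Z)$ when $d(y^n,z^n)\le n\Delta$. Coordinate permutations preserve this graph and act transitively on both sides. The graph is therefore biregular.

Consider the following flow. Each $(y^n,u^K)\in\Omega$ receives one unit from a source node. It sends $1/L$ to each reachable class, divided equally among the neighbours of $y^n$ in that class. Each $z^n\in T(Z)$ then receives $|\Omega|/(L|T(Z)|)$. It forwards this amount to a node labelled $Z$, which sends $|\Omega|/L$ to a sink.

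By the integrality theorem for flows [21, Chapter 11], there is an integer flow whose value on each arc is the floor or the ceiling of the original value. This flow assigns one output within the distortion budget to each element of $\Omega$. We take this assignment as $f_n^*$.

Let $\Omega_Z\subseteq\Omega$ be the preimage of $T(Z)$. Since $|\Omega|\ge\gamma\ge L$, we have

$$|\Omega_Z|\ge\lfloor|\Omega|/L\rfloor\ge|\Omega|/(2L).$$

Each $z^n\in T(Z)$ has at most $1+|\Omega|/(L|T(Z)|)$ preimages in $\Omega$. Condition on the event $\{(y^n,u^K)\in\Omega_Z,\ t^N\in T(Q)\}$, which has probability at least $e^{-nI_n}/(2\gamma^4)$. Then $t^N$ is uniform on $T(Q)$ and independent of the output. Each output has conditional probability at most

$$\frac{2L}{|\Omega|}+\frac2{|T(Z)|}\le\frac{4\gamma^3}{|T(Z)|}\,e^{n(\Phi_n-h_n)}.$$

Now apply (1) to the source $U=(nZ+NQ)/(n+N)$. It shows that the average of $1-\varphi$ over $T(Z)\times T(Q)$ is at most $\gamma^2e^{n(h_n-\lambda)}$. The conditional rejection probability is thus at most $4\gamma^5e^{n(\Phi_n-\lambda)}$, which proves (7).

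If $\varphi$ is constant on $T(Z)\times T(Q)$, the conditional rejection probability equals that average. This proves the last assertion. ∎

**Theorem 2 (Asymptotic payoff of deterministic attacks).** Let $\mathcal X$ be finite, and suppose that $P_Y$ is not a point mass. Then

$$\varepsilon_\beta(\lambda)\le\liminf_n-\frac1n\log\max_f\inf_\varphi P_{fn}(\varphi,f)\le\limsup_n-\frac1n\log\inf_\varphi P_{fn}(\varphi,f^*_n)\le\varepsilon_\beta(\lambda^-).\tag{8}$$

If $P_X$ and $P_Y$ are strictly positive, all four terms are equal for every $\lambda>0$.

*Proof.* The first inequality is Lemma 6, and the second is immediate.

For the third, take $(P,Z,Q,R)$ with finite objective and $\Phi<\lambda$, together with a coupling $\pi$ of $(P,Z)$ such that $\pi(d)\le\Delta$. By mixing $\pi$ with a small amount of the diagonal coupling of $P_Y$, we may assume that $H(P)>0$. This changes $\Phi$ and the objective arbitrarily little.

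Round the entries of $n\pi$ down, and add the remainder to a diagonal entry $(x,x)$ with $P_Y(x)>0$. This gives joint types that converge to $\pi$ and have distortion at most $\Delta$. Their first marginals are dominated by $P_Y$ and have exponentially large type classes. Approximate $Q$ and $R$ by types dominated by $P_X$. If $\beta=0$, any such type will do for $R$. Along these sequences, the bracket in (7) tends to one and $I_n$ tends to the objective. This proves the third inequality.

Finally, let the sources be strictly positive, so that the objective is continuous everywhere. It suffices to show that each feasible point of (6) with $\Phi=\lambda$ is a limit of feasible points with $\Phi<\lambda$.

If $Q\ne Z$, replace $Q$ by $(1-\theta)Q+\theta Z$ for a small $\theta>0$. By convexity, $h_c(Z,Q)$ strictly decreases.

If $Q=Z$, then $H(Z)-H(P)-\beta H(R)=\lambda>0$. Replace $P$ by $(1-\theta)P+\theta Z$. By concavity, $H(P)$ strictly increases, while $W(P,Z)$ does not increase. ∎

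**Corollary 2 (Pure equilibria).** Let $P_X$ and $P_Y$ be strictly positive, with $|\mathcal X|\ge2$. The game with deterministic attacks and arbitrary admissible acceptance regions has an asymptotic equilibrium if and only if $\varepsilon_\beta(\lambda)=\varepsilon(\lambda)$. In that case, $(\varphi_n^*,f_n^*)$ is one.

*Proof.* Against a fixed test, a best attack can be chosen deterministic, and $\varphi_n^*$ is $\{0,1\}$-valued. By Theorem 1, the min-max payoff therefore has exponent $\varepsilon(\lambda)$. By Lemma 6 and Theorem 2, the max-min payoff has exponent $\varepsilon_\beta(\lambda)$. An equilibrium forces these exponents to agree. If they agree, Lemma 3 and Theorem 2 give (2). ∎

**Corollary 3 (Limited resources).** Suppose that $P_Y$ is not a point mass and that $\lambda\ne\lambda_0$. Then $(\varphi_n^*,f_n^*)$ is an asymptotic equilibrium of each of the limited-resources games $a$, $b$ and $c$ of [1]. All three have exponent $\varepsilon(\lambda)$.

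*Proof.* The test $\varphi_n^*$ depends only on the two types, and Lemma 3 applies to it. For the attack, repeat the proof of the third inequality in (8) with $R=P_X$, using the last assertion of Lemma 7. This gives the upper bound $\varepsilon(\lambda^-)=\varepsilon(\lambda)$. ∎

### A. Comparison between shared and independent training

Dropping the entropy term in (6) gives $\varepsilon\le\varepsilon_\beta$, and taking $R=P_X$ gives $\varepsilon_\beta\le\varepsilon_0$. Against an unrestricted defender, a deterministic attacker thus guarantees at least as much with private training data as with shared data.

The difference can be strict. Take strictly positive sources with $W(P_Y,P_X)\le\Delta$ and $H(P_Y)<H(P_X)$. Then $\varepsilon\equiv0$, and $\varepsilon_\beta\equiv0$ for $\beta\ge1$. For $\beta=0$, however, the continuous function $Z\mapsto\Phi(P_Y,Z,P_X,P_X)$ never vanishes. Hence $\varepsilon_0(\lambda)>0$ for small $\lambda$, and version $c$ has no pure equilibrium.

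In this example D has no asymptotically dominant test either. Any sequence of tests is held to exponent zero by its deterministic best responses, while the tests of Lemma 6 achieve a positive exponent against those same responses. The dominance solvability proved in [1] therefore depends on the limited resources assumption.

## VIII. Binary hypothesis testing game with Markov sources

Let $\mathcal X$ be finite, and let $\mathcal C$ now consist of all time-homogeneous Markov chains of order at most $k$. Call a chain *positive* if every finite word has positive probability. We assume that $P_X\in\mathcal C$ is positive and that $P_Y$ is a positive chain of any finite order. The strategies are those of Definition 1.

For a stationary process $\nu$, let $H^{(k)}(\nu)$ be the entropy of a symbol given the preceding $k$ symbols. Let $\bar H(\nu)$ be the entropy rate, which is affine in $\nu$. For a positive chain $U$ of order $r$, put

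$$H(\nu;U)=-\mathbb E_\nu\log U(x_{r+1}\mid x_1^r),\qquad\bar{\mathcal D}(\nu\|U)=H(\nu;U)-\bar H(\nu).$$

Then $\bar{\mathcal D}(\nu\|U)$ is the limit of the normalized block divergences.

Let $G_1,G_2,\dots$ list the positive chains of all orders with rational parameters. Since $H^{(k)}(\nu)$ is the infimum of $H(\nu;U)$ over positive $U\in\mathcal C$, and $H^{(k)}\downarrow\bar H$, we have $\bar H(\nu)=\inf_jH(\nu;G_j)$.

For stationary $\nu$ and $\rho$, with $M=(\nu+c\rho)/(1+c)$, define

$$\bar h(\nu,\rho)=(1+c)H^{(k)}(M)-\bar H(\nu)-c\bar H(\rho)=\inf_{U\in\mathcal C\text{ positive}}\bigl[\bar{\mathcal D}(\nu\|U)+c\bar{\mathcal D}(\rho\|U)\bigr].$$

The counterpart of (3) is

$$\bar\varepsilon(\lambda)=\min\bigl\{\bar{\mathcal D}(\pi_1\|P_Y)+c\bar{\mathcal D}(\rho\|P_X):\ \pi(d)\le\Delta,\ \bar h(\pi_2,\rho)\le\lambda\bigr\}.\tag{9}$$

Here $\rho$ ranges over stationary processes, $\pi$ ranges over stationary processes of pairs, and $\pi(d)$ is the mean distortion of one pair. The minimum exists by weak compactness and lower semicontinuity.

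Put $G=\sum_j2^{-j}G_j$. The test $\bar\varphi_n$ accepts if and only if

$$G(z^n)G(t^N)\le e^{n\lambda}\sup_{U\in\mathcal C}U(z^n)U(t^N).\tag{10}$$

For the attack, list all channels from $\mathcal X^r$ to $\mathcal X^r$ with rational entries, for all $r\ge1$. The attack $\bar A_n$ selects the $j$th channel with probability $2^{-j}$. It then runs the attack based on applying this channel independently to consecutive blocks, leaving an incomplete last block unchanged. Neither strategy depends on the sources.

**Theorem 3 (Asymptotic equilibrium for Markov sources).** For every $\lambda>0$ and any side information, $(\bar\varphi_n,\bar A_n)$ is an asymptotic equilibrium with exponent $\bar\varepsilon(\lambda)$.

*Proof.* We begin with the defender. On the rejection region, $U(z^n)U(t^N)\le e^{-n\lambda}G(z^n)G(t^N)$ for every $U\in\mathcal C$. Summing over this region proves (1).

Associate with a finite sequence the stationary process obtained by extending it periodically and shifting it uniformly at random. For any sequence of attacks, let $\xi_n=(\pi,\rho)$ be the processes associated with $(y^n,z^n)$ and $t^N$. Then $\pi(d)\le\Delta$. For each fixed positive chain $U$, we have $\log U(z^n)=-nH(\pi_2;U)+O(1)$, and likewise for $y^n$ and $t^N$.

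Put $M=(\pi_2+c\rho)/(1+c)$. Uniformly over the sequences,

$$\log\sup_{U\in\mathcal C}U(z^n)U(t^N)\le-n(1+c)H^{(k)}(M)+o(n).$$

To see this, drop the initial probabilities and maximize over the transition probabilities. The result is $-(n+N-2k)$ times the empirical conditional entropy of the windows of length $k+1$ in the two sequences. The law of these windows differs from the corresponding marginal of $M$ by $o(1)$, and conditional entropy is uniformly continuous.

Consequently, for each fixed $i$ and $j$, acceptance in (10) implies

$$J_{ij}(\pi,\rho):=(1+c)H^{(k)}(M)-H(\pi_2;G_i)-cH(\rho;G_j)\le\lambda+o(1).$$

The functions $J_{ij}$ are continuous, and their supremum is $\bar h(\pi_2,\rho)$. Similarly, the objective in (9) is the supremum of the continuous functions

$$I_{ij}=H(\pi_1;P_Y)-H(\pi_1;G_i)+c\,[H(\rho;P_X)-H(\rho;G_j)].$$

These satisfy the moment condition of Lemma 2, because

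$$nI_{ij}(\xi_n)=\log\frac{G_i(y^n)G_j(t^N)}{P_Y(y^n)P_X(t^N)}+o(n)$$

uniformly. Apply that lemma with

$$F_m=\{\pi(d)\le\Delta,\ J_{ij}\le\lambda+1/m\text{ for }i,j\le m\}.$$

This gives the left inequality in (2).

For the attacker, take a minimizer $(\pi,\rho)$ of (9), with mixture $M$ as above. Let $M_k$ be the stationary chain of order $k$ with the same $(k+1)$-symbol marginal as $M$. Then $\bar H(M_k)=H^{(k)}(M)$. Mix $\pi$ with the diagonal coupling of $M_k$, and mix $\rho$ with $M_k$, giving weight $\theta>0$ to the new component in both cases.

This operation leaves $H^{(k)}(M)$ unchanged. Since $\bar H$ is affine, it multiplies both $\bar h$ and the distortion by $1-\theta$. It changes the objective by $O(\theta)$. We may therefore work with a pair whose objective is arbitrarily close to $\bar\varepsilon(\lambda)$ and which satisfies

$$\pi(d)\le(1-\theta)\Delta,\qquad\bar{\mathcal D}(\pi_2\|U)+c\bar{\mathcal D}(\rho\|U)<\lambda$$

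for some positive $U\in\mathcal C$.

Let a superscript $(r)$ denote the marginal on $r$ consecutive symbols. Let $\tilde P_n$ and $\tilde Q_n$ consist of independent blocks with laws $\pi_1^{(r)}$ and $\rho^{(r)}$, followed by a fixed incomplete block. Let $V$ be the block channel given by $\pi^{(r)}$.

For a positive chain, the log-probability of a sequence differs from the sum of the log-probabilities of its complete blocks by $O(n/r+r)$, with a constant depending only on the chain. Apply the law of large numbers to the blocks. With probability tending to one, the normalized logarithms of the two densities in (5) are at most, respectively,

$$\frac{\mathcal D(\pi_2^{(r)}\|U^r)+c\mathcal D(\rho^{(r)}\|U^r)}{r}+O(1/r)$$

and

$$\frac{\mathcal D(\pi_1^{(r)}\|P_Y^r)+c\mathcal D(\rho^{(r)}\|P_X^r)}{r}+O(1/r).$$

For large $r$, the first quantity is below $\lambda$ and the second is arbitrarily close to the objective. Fix such an $r$.

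The first quantity and the mean distortion are continuous in $V$ among channels with the same support, and the second quantity does not involve $V$. We may thus replace $V$ by a rational channel, keeping the first quantity below $\lambda$. The mean distortion per letter stays below $\Delta$, or stays zero if $\Delta=0$. Lemma 4 now applies, and $\bar A_n$ selects this channel with a fixed positive probability. This gives the right inequality in (2). ∎

Let $\overline W(P_Y,P_X)$ be the least value of $\pi(d)$ over stationary couplings of the stationary versions of the two chains. For Hamming distortion, this is Ornstein's $\bar d$-distance [22].

**Corollary 4.** We have $\bar\varepsilon(\lambda)>0$ for some $\lambda>0$ if and only if $\overline W(P_Y,P_X)>\Delta$.

*Proof.* By compactness and lower semicontinuity, $\bar\varepsilon(\lambda)\to\bar\varepsilon(0)$ as $\lambda\downarrow0$. The objective in (9) vanishes only when $\pi_1$ and $\rho$ are the stationary versions of $P_Y$ and $P_X$.

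For this $\rho$, the equality $\bar h(\pi_2,\rho)=0$ holds only when $\pi_2=\rho$. Indeed, along a minimizing sequence in the definition of $\bar h$, the transition probabilities of $U$ must converge to those of $P_X$. Hence $\bar{\mathcal D}(\pi_2\|P_X)=0$. It follows that $\bar\varepsilon(0)=0$ exactly when $\overline W(P_Y,P_X)\le\Delta$. ∎

### A. Discussion

With memory, restricting D to the statistics that are sufficient for $\mathcal C$ can cost him the game. Take $k=1$, Hamming distortion and $1/4<\Delta<1/2$. Let $P_X$ be a fair coin, and let $P_Y$ be the symmetric binary chain that switches state with probability $p$.

Replacing every second symbol by a fresh fair bit has distortion tending to $1/4$ per letter, and it makes the frequencies of adjacent pairs asymptotically uniform. The sequences with given asymptotically uniform pair counts number $2^{n-o(n)}$ [20]. Hence every admissible test based on pair counts accepts with probability tending to one.

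On the other hand, Fano's inequality gives $\log2-H_2(p)\le H_2(\overline W)$, where $H_2$ is the binary entropy function. For small $p$ this forces $\overline W>\Delta$. By Corollary 4, the test (10) then makes both errors exponentially small for small $\lambda$.

## IX. Concluding remarks

For memoryless sources and randomized attacks, the exponent found in [1] remains the value of the game when the tests, the Polish alphabet and the attacker's side information are arbitrary. The limited resources assumption does matter in two settings. Against deterministic attacks, an unrestricted defender gains the entropy term in (6). For Markov sources, the payoff is governed by couplings of entire processes.

We have not treated Markov sources with forbidden transitions, or deterministic attacks outside the finite memoryless case. Proposition 1 also raises a further question: what can an attacker guarantee from training samples alone, when the possible sources have no common dominating measure?

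## Appendix

### A. Proof of Lemma 1

1. Put $\sigma=Z+cQ$ and $u=dZ/d\sigma$. Direct substitution gives

$$J_g=\kappa+\int\bigl[u\log g+(1-u)\log(1-g)\bigr]d\sigma,$$

$$h_c=\kappa+\int\bigl[u\log u+(1-u)\log(1-u)\bigr]d\sigma.$$

The first integrand is at most the second. Truncating $u$ to $[\eta,1-\eta]$ and letting $\eta\downarrow0$ shows that $h_c=\sup_gJ_g$. On a compact metric space, each truncation is an $L^1(\sigma)$ limit of continuous functions with values in the same interval, so continuous functions suffice. Convexity follows because each $J_g$ is affine.

2. For $0<\eta<1$, put $\tilde g=\eta+(1-\eta)g$. Then $\tilde g\ge g$, $\tilde g\ge\eta$ and $1-\tilde g=(1-\eta)(1-g)$. Hence

$$J_g(Z',Q)\le J_{\tilde g}(Z,Q)+\|Z-Z'\|\log\frac1\eta+c\log\frac1{1-\eta}.$$

Take the supremum over $g$, and then exchange $Z$ and $Z'$. Since $\eta$ is arbitrary, continuity follows.

3. The claim about distortion follows from $d(y,y)=0$. Given $g$, let $g_\eta$ equal $g$ outside $B$ and $1-\eta$ on $B$. The measure $\pi'_2$ is at least the restriction of $\pi_2$ to $B^c$. Since $\log g\le0$ and $Q(B)=0$,

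$$J_g(\pi_2',Q)\le\kappa+\int_{B^c}\log g\,d\pi_2+cQ(\log(1-g))=\lim_{\eta\downarrow0}J_{g_\eta}(\pi_2,Q)\le h_c(\pi_2,Q).$$

Take the supremum over $g$. ∎

### B. Proof of Proposition 1

1. Take $\mathcal X=\{0,1\}$, $P_X=\delta_0$, $P_Y=\delta_1$, Hamming distortion, $\Delta=0$ and $c=1$. Then $\lambda_0=2\log2$. The only observation possible under $H_1$ is $(1^n,0^N)$. Set $\lambda=\lambda_0$.

If $N=n$, this observation has null probability at most $4^{-n}$. It can be rejected, so the value of the game is zero. If $N=n-1$, it has probability $2\cdot4^{-n}$ under a fair coin, so every admissible test accepts it with probability at least $1/2$. When $N(n)$ alternates between these two choices, the value has no exponent.

2. Since $d\equiv0$, the choice $\pi_1=P_Y$ and $\pi_2=Q=P_X$ shows that $\varepsilon\equiv0$.

Let $w$ be a standard Brownian motion, and let $\mathcal G$ be its graph over $[1,2]$. Let $P_X$ be the law of $(v,w(v))$ for $v$ uniform on $[1,2]$. Given $t^N$, the output of the attack is independent of $w$. Moreover, $w(v)$ has a nondegenerate Gaussian conditional law at every $v$ that is not the first coordinate of a training sample. By Fubini's theorem, there is a path $w$ for which, for every $n$, the following event has probability one under $H_1$:

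> The $t_j$ are distinct points of $\mathcal G$, and every $z_i$ that lies in $\mathcal G$ equals some $t_j$.

Fix such a path, and let the test reject exactly on this event. Then $P_{fn}=0$.

It remains to check (1). Under any null source, the $n+N$ observations are exchangeable. Given the pooled sample, we may therefore regard the training positions as a uniformly chosen subset of size $N$. Rejection is possible only if the pooled sample contains exactly $N$ distinct points of $\mathcal G$. Let their multiplicities be $m_1,\dots,m_N$. The training positions must then contain one copy of each point, which can happen in

$$\prod_jm_j\le\Bigl(\frac{n+N}{N}\Bigr)^N$$

ways. Since

$$\binom{n+N}{N}\ge\frac{(n+N)^{n+N}}{(n+N+1)\,n^nN^N},$$

the false positive probability is at most $(n+N+1)(1+N/n)^{-n}$. As $\lambda<\log(1+c)$, this is below $e^{-n\lambda}$ for all large $n$. ∎
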